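\documentclass[aps,prl,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\snk}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Equilibrium or finite flux at weak dissipation:
a criterion beyond solvable models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bertin and Dauchot found, in a solvable Zero Range Process on a tree, a
transition between equilibrium and a finite-flux state at vanishing
dissipation. We prove that this transition needs neither solvability nor a
tree. For microreversible interacting dynamics on any graph, with bounded
interaction factors of any range, the dissipated flux is within explicit
constant factors of an electrical conductance, provided the dissipative bath
has a nonzero temperature. The flux thus survives exactly when the random walk
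on the graph is transient. Otherwise, equilibrium is recovered. For pure loss,
we prove the same criterion for monotone interactions, and construct their
limit state. A counterexample shows that pure loss does require a restriction
on the rates. On the original tree, however, the exponent of the vanishing flux
is the same for the whole class.
\end{abstract}

\maketitle

A system that receives energy at large scales and loses it at small ones has
two possible fates when its dissipation coefficient is sent to zero. The energy
flux may die out, leaving a state that equilibrium statistical mechanics can
describe. It may also keep a finite value, as it appears to do in
three-dimensional turbulence \cite{Frisch}. One would like to read the answer
off the transfer dynamics, without computing a stationary distribution that is
almost never known.

Bertin and Dauchot \cite{BD,Bertin17} exhibited both behaviors in a Zero Range
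Process on a tree. With transfer rates scaling as $k^\alpha$ with the
wavenumber, the flux vanishes for $\alpha<-1$ and persists for $\alpha>-1$.
Their treatment rests on a factorized stationary state. It is analytic when
only the last level dissipates, and numerical otherwise. Factorization
\cite{LMS} has since been used to reduce Zero Range Processes on general graphs
to resistor networks, current fluctuations included \cite{GH}. Anomalous
dissipation is also known for a linear shell model \cite{MSV}, for a dyadic
model on a tree \cite{BBFM}, and for a stochastic cascade whose mean flux obeys
a closed recursion \cite{Zirilli}. These results all use a special form of the
dynamics, whereas a generic interaction destroys both factorization and
closure. Stationary fluxes of such ``non-gradient'' models have been obtained
in the hydrodynamic limit \cite{KLO}, but this approach does not apply to a
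cascade whose rates change by a finite factor at each step.

Here we bound the flux from both sides for non-gradient models on arbitrary
graphs, at any distance from equilibrium, and we identify the transition of
Ref.~\cite{BD} as the passage from recurrence to transience. The main idea is
to freeze all energy quanta but one, and to treat the square root of the
unknown distribution as an electric potential for the remaining quantum. We
combine it with known tools: the entropy balance \cite{Schnak}, the bound on
currents by entropy production \cite{ELS,SST}, the local entropy method of
Holley and Stroock \cite{HS}, and monotone couplings \cite{CT,Liggett}.
Effective resistances were used in a related way by Chen \cite{Chen} for the
symmetric exclusion process.

The model lives on a finite graph with conductances $\nu_e>0$ on its edges. Its
nodes are a set $V$ of sites, a source $\src$ and a sink $\snk$. The graph
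remains connected when $\snk$ is removed. Site $x$ holds $n_x=0,1,2,\ldots$
quanta of energy $\varepsilon_0$, and $n^x$ denotes the configuration $n$ with
one more quantum at $x$. The equilibrium distribution at the source temperature
is $\pi(n)\propto W(n)z^{|n|}$, where $|n|=\sum_x n_x$,
$z=e^{-\beta_\mathrm{ext}\varepsilon_0}$, and $W>0$ is a statistical weight. We
set $g_x(n)=W(n)/W(n^x)$. For the two reservoirs we set $n^\src=n^\snk=n$,
$g_\src=z$ and $g_\snk=z_\snk$, with $0\le z_\snk<z$. Along each edge
$e=\{x,y\}$, in both directions,
\be \label{rates}
n^x\to n^y \quad\mbox{with rate}\quad \nu_e\,w_e(n)\,g_x(n).
\ee
This is the general form of a one-quantum transfer with local detailed balance.
We assume only that
\be \label{hyp}
0<a\le w_e(n)\le b, \qquad z<g_0\le g_x(n)\le 1 \quad (x\in V).
\ee
Both functions may depend on the entire configuration. The case $z_\snk=0$
describes pure loss, while $z_\snk>0$ includes the thermal noise that
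accompanies a physical dissipation mechanism \cite{Bandak}.

The model of Ref.~\cite{BD} has $W=w_e=1$ and $z_\snk=0$. Its graph, called
``the tree'' below, has $M$ levels with $k_j=m^{j-1}$ sites on level $j$, and
$m\ge2$. The root is joined to $\src$ with conductance $\nu_\mathrm{ext}$.
Edges between levels $j$ and $j+1$ have conductance $\nu_j=\nu_0k_j^\alpha$.
Each site of level $j$ is joined to $\snk$ with conductance
$\Delta_j=Dk_j^\gamma$, where $\gamma>\max(0,\alpha)$.

We consider a stationary distribution $P$ with finite mean energy. Its
existence is proved below for monotone rates. It is otherwise a hypothesis,
which we shall remove for the main bound (\ref{R1}). Define
$p_x(n)=g_x(n)P(n^x)$ for every node, so that $\sum_np_x\le1$, $p_\src=zP$ and
$p_\snk=z_\snk P$. As the rates are bounded, stationarity gives
\be \label{stat}
\sum_{e=\{x,y\}}\nu_e\sum_n w_e\,(p_x-p_y)\,[F(n^x)-F(n^y)]=0
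\ee
whenever $\langle|F|\rangle<\infty$. This includes $F=\ln(P/\pi)$, since a
finite mean energy implies a finite entropy. The choice $F=n_x$ shows that the
mean currents $I_e=\nu_e\sum_nw_e(p_x-p_y)$ are conserved at every site. The
flux $\Phi$ of quanta from $\src$ to $\snk$ therefore satisfies
\be \label{flux}
\Phi=\sum_e I_e\,(f_x-f_y)
\ee
for any function $f$ with $f_\src=1$ and $f_\snk=0$. We compare it with the
effective conductance
\be \label{cond}
\C=\min_{h_\src=1,\,h_\snk=0}\ \sum_e\nu_e(h_x-h_y)^2,
\ee
whose minimizer, with values in $[0,1]$, is denoted by $h$. For a Zero Range
Process one has exactly $\Phi=(z-z_\snk)\,\C$.

Our first result is that this relation survives, up to constants, for
\emph{all} rates obeying Eq.~(\ref{hyp}). If $z_\snk>0$, then
\be \label{R1}
\frac{4a(\sqrt z-\sqrt{z_\snk})^2}{A}\,\C\ \le\ \Phi\ \le\ bA\,\C,
\qquad A=\ln\frac{z}{z_\snk}.
\ee
The constants do not depend on the graph.

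Pure loss corresponds to $A=\infty$, and calls for two definitions. Suppose
that $W$ is a product over sites. Let $N_e$ consist of the two ends of $e$ and
the sites on which $w_e$ depends. Let $h_e^+$ be the larger value of $h$ at the
ends of $e$, let $h_e^-=\min_{N_e}h$, and put
$\C'=\sum_e\nu_e(h_e^+-h_e^-)^2$. We call the rates \emph{local} if $\C'/\C$ is
bounded. Pair interactions ($N_e=e$) are local on any graph, since $\C'=\C$.
Finite-range interactions are local if sites have bounded degree and adjacent
non-sink edges have comparable conductances, as on the tree. Indeed,
$h_e^+-h_e^-$ is then a sum of increments of $h$ along a path of bounded
length.

We call pair interactions \emph{monotone} if, for each site $x$ of $e$, $w_e$
is nonincreasing and $w_eg_x$ is nondecreasing in $n_x$. This class contains
the model of Ref.~\cite{BD}, but also non-gradient models
\footnote{Take $z<1/2$, $g_x=1/2$ if $n_x=0$ and $g_x=1$ otherwise. Take
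$w_e=1/2$ if both ends of $e$ are occupied sites in $n$, and $w_e=1$ otherwise.
For occupations $(2,0)$, $(1,0)$ and $(2,1)$ the current is $\nu_e$, $\nu_e/2$
and $0$, so it is not a difference of one-site functions.}.
For $z_\snk=0$ we prove, again on any graph,
\begin{align}
\Phi&\le \frac{14\,b^2}{a\sqrt z}\,\C' && \mbox{(factorized $W$)},\label{R2}\\
\Phi&\ge \frac45\,az\,\C && \mbox{(monotone rates)}.\label{R3}
\end{align}

To define the weak dissipation limit, take an infinite, connected, locally
finite graph of sites, and join its root to $\src$ with conductance
$\nu_\mathrm{ext}$. Join each site $x$ to $\snk$ with conductance $D\delta_x$,
where $\inf_x\delta_x>0$. Keep the ball of radius $M$ around the root, and let
$M\to\infty$ and then $D\to0$. The following alternative holds for all rates if
$z_\snk>0$, and for monotone rates if $z_\snk=0$.

\emph{If the random walk on the sites with conductances $\nu_e$ is recurrent,
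then $\Phi\to0$ and the stationary state tends to equilibrium at the source
temperature. If it is transient, then $\Phi$ stays bounded away from zero, and
the state approaches no equilibrium state.}

The recurrent half also holds at $z_\snk=0$ for all local rates. On the tree,
the bounds yield
\be \label{R4}
\Phi\asymp
\begin{cases}
D^{|1+\alpha|/(\gamma-\alpha)}, & \alpha<-1,\\
1/\ln(1/D), & \alpha=-1,\\
1, & \alpha>-1,
\end{cases}
\ee
where $\asymp$ means that the ratio stays between two positive constants. We
shall see that the first line holds even for pure loss with arbitrary rates.

We start with Eq.~(\ref{R1}). For $F=\ln(P/\pi)$, one has
$F(n^x)-F(n)=\ln(p_x/p_\src)$ at every node except $\snk$, where this
difference equals $0=\ln(p_\snk/p_\src)+A$. Equation (\ref{stat}) becomes the
entropy balance
\be \label{EP}
\sum_e\sigma_e=A\Phi,\qquad
\sigma_e=\nu_e\sum_nw_e(p_x-p_y)\ln\frac{p_x}{p_y}.
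\ee
Now fix $n$. The function $x\mapsto\sqrt{p_x(n)}$ is unknown on the sites, but
it equals $\sqrt{zP(n)}$ at $\src$ and $\sqrt{z_\snk P(n)}$ at $\snk$. After an
affine rescaling it is a trial potential in Eq.~(\ref{cond}), so that
\be \label{frozen}
\sum_e\nu_e\big(\sqrt{p_x(n)}-\sqrt{p_y(n)}\big)^2
\ge\C\,(\sqrt z-\sqrt{z_\snk})^2P(n).
\ee
Summing over $n$ eliminates $P$ from the right-hand side. Since
$(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$ and $w_e\ge a$, Eq.~(\ref{EP}) gives the
lower bound. For the upper bound, the inequality
$(u-v)^2\le\frac12(u+v)(u-v)\ln(u/v)$ and the Cauchy--Schwarz inequality give
\be \label{CS}
I_e^2\le b\,\nu_e\sigma_e.
\ee
Equation (\ref{flux}) with $f=h$ then yields
$\Phi^2\le b\,\C\sum_e\sigma_e=bA\,\C\,\Phi$, which completes the proof.

Two extensions follow. First, one may add any energy-conserving moves with
bounded rates that leave $\pi$ invariant, even without detailed balance. Their
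generator $\mathcal G$ satisfies
$\langle\mathcal G\ln(P/\pi)\rangle\le\sum_n\pi\,\mathcal G(P/\pi)=0$. Hence
$\sum_e\sigma_e\le A\Phi$, and the lower bound is unchanged. Second,
stationarity is not needed. Equations (\ref{frozen}) and (\ref{CS}) hold at
each time, while $A\Phi-\sum_e\sigma_e$ and $\sum_eI_e(h_x-h_y)-\Phi$ are the
time derivatives of the nonnegative quantities $\langle\ln(P/\pi)\rangle$ and
$\sum_x(1-h_x)\langle n_x\rangle$. Starting from the empty state,
Eq.~(\ref{R1}) thus holds for every limit point of the time-averaged dissipated
flux.

We turn to Eq.~(\ref{R2}). For a set $B$ of sites, let $p_x^B$, $P_B$ and
$\pi_B$ be obtained by summing over the occupations outside $B$, and define
\be
d_B(x,y)=\big\|\sqrt{p_x^B}-\sqrt{p_y^B}\big\|_2 .
\ee
This Hellinger distance is at most $\sqrt2$. By the Cauchy--Schwarz inequality,
it increases with $B$ and satisfies $\|p_x^B-p_y^B\|_1\le2d_B(x,y)$. Insert
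$F=\ln(P_B/\pi_B)$ in Eq.~(\ref{stat}). As $W$ factorizes,
$F(n^x)-F(n^y)=\ln(q_x/q_y)$, where $q_x=p_x^B$ if $x\in B$ and
$q_x=p_\src^B$ otherwise. For every node, $p_x^B\le q_x/z$ and $\sum q_x\le1$.

An edge with no end in $B$ contributes zero. An edge with
$N_e\subset B\cup\{\src\}$ contributes at least $4a\nu_ed_B(x,y)^2$. For any
other edge, we may replace $p_x$ and $p_y$ by their marginals on the set $B'$
of sites in $B\cup N_e$. Negative terms arise where $p_y>p_x$ and $q_x>q_y$, or
in the symmetric situation. In the first case we use
$p_y-p_x\le2\sqrt{p_y}\,(\sqrt{p_y}-\sqrt{p_x})$, together with
\[
\sum_{q_x>q_y}p_y\ln^2\frac{q_x}{q_y}
\le\frac1z\sum_{q_x>q_y}q_y\ln^2\frac{q_x}{q_y}\le\frac1z,
\]
which follows from $\ln^2u\le u$ for $u\ge1$. By the Cauchy--Schwarz
inequality, the two cases together contribute at least
$-4bz^{-1/2}\nu_ed_{B'}(x,y)$.

We apply this to the level sets $B_t=\{x\in V:h_x>t\}$, with $0\le t<1$. Let
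$d_e$ be the distance between the ends of $e$ for the set
$\{x\in V:h_x\ge h_e^-\}$. For $t\ge h_e^+$, the edge contributes zero. For
$t<h_e^-$, it is of the second type, with $d_{B_t}\ge d_e$. In between,
$d_{B'}\le d_e$. Integration with the weight $2t\,dt$ gives
\be \label{layer}
\int_0^1 2t\,dt\sum_{e:\,h_e^->t}\nu_e\,d_{B_t}(x,y)^2\le\kappa Y,
\ee
where $\kappa=b/(a\sqrt z)\ge1$ and
$Y=\sum_e\nu_ed_e[(h_e^+)^2-(h_e^-)^2]$. In particular
$\sum_e\nu_e(h_e^-d_e)^2\le\kappa Y$. Writing the bracket in $Y$ as
$2h_e^-(h_e^+-h_e^-)+(h_e^+-h_e^-)^2$, we get
\[
Y\le2\sqrt{\kappa Y\C'}+\sqrt2\,\C'\le\tfrac12Y+(2\kappa+\sqrt2)\,\C',
\]
so that $Y\le7\kappa\,\C'$. Finally $|I_e|\le2b\nu_ed_e$, and Eq.~(\ref{flux})
with $f=h^2$ gives $\Phi\le2bY$. This proves Eq.~(\ref{R2}).

For Eq.~(\ref{R3}) we use the basic coupling, in which two copies of the system
perform each jump together at the smaller of their two rates. For monotone
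rates it preserves the sitewise order of configurations \cite{CT,Liggett}, also
when the upper copy has more injection or less loss. Comparison with
$z_\snk=z$, for which $\pi$ is stationary, shows that $P$ exists and is
stochastically dominated by $\pi$. Likewise, $P$ increases with $z_\snk$. The
current injected by the source is a nonincreasing function of the occupations,
so the flux at $z_\snk=0$ is at least that at $z_\snk=z/16$. By Eq.~(\ref{R1}),
the latter is at least $9az\,\C/(4\ln16)\ge\frac45az\,\C$.

We can now derive the alternative. Let $\C_0$ be the infimum of
$\sum_e\nu_e(f_x-f_y)^2$ on the infinite graph without its sink edges, over
finitely supported $f$ with $f_\src=1$. It is classical that $\C_0>0$ if and
only if the walk is transient \cite{LP}. The conductance $\C$ increases with
$M$ to a limit $\C(D)$, and using $f$ as a trial potential shows that
$\limsup_{D\to0}\C(D)\le\C_0$. Conversely, take a pointwise limit $h$ of the
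minimizers along a sequence $M\to\infty$. By Fatou's lemma its energy is at
most $\C(D)$, so $\sum_x\delta_xh_x^2<\infty$ and $h$ vanishes at infinity.
Then $f=\max(h-\epsilon,0)/(1-\epsilon)$ has finite support, which gives
$\C_0\le\C(D)/(1-\epsilon)^2$. Hence $\C(D)\to\C_0$, and the statements on the
flux follow from Eqs.~(\ref{R1})--(\ref{R3}).

In the transient case, the current from the root to its neighboring sites keeps
a positive mean. This bounded observable has zero mean in equilibrium at any
temperature, so no equilibrium state is approached.

In the recurrent case with $z_\snk>0$, Eq.~(\ref{EP}) gives
$4a\sum_e\nu_ed_V(x,y)^2\le A\Phi\to0$. The triangle inequality along a path
then gives $d_V(x,\src)\to0$ for each site $x$. Consider the recursion
$P(n^x)=(z/g_x)P(n)+(p_x-p_\src)/g_x$ in the variable $n_x$. Its homogeneous
solution is proportional to $\pi$. Since $z/g_x\le z/g_0<1$, the remainder has
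$\ell^1$ norm at most $\|p_x-p_\src\|_1/(g_0-z)$. If $T_x$ denotes the
resampling of $n_x$ from its conditional distribution under $\pi$, it follows
that
\be \label{DLR}
\|T_xP-P\|_1\le\frac{4\,d_V(x,\src)}{g_0-z}\to0 .
\ee
Thus the Gibbs conditions hold in the limit at every site. For factorized $W$,
resampling in turn the sites of a finite set $B$ shows that
$\|P_B-\pi_B\|_1\to0$.

For pure loss with local rates, $\C\to0$ forces $h\to1$ on every finite set.
Keeping only $t<1/2$ in Eq.~(\ref{layer}) then gives $d_B(x,\src)\to0$ for each
finite $B$. Equation (\ref{DLR}), applied to $P_B$, yields the same conclusion.

For fixed monotone rates and pure loss, the limit state can also be identified
in the transient case. Assume that $\sum_{y\in V}\nu_{\{x,y\}}\le c\,\delta_x$,
which holds on the tree. Here and below, $c$ and $c'$ denote positive constants
independent of $D$ and $M$. Let $Q_{\ell,D}$ be the stationary state of the
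ball of radius $\ell$ when all sites outside it are kept empty. By coupling,
$Q_{\ell,D}$ increases with $\ell$ and with $1/D$, and is dominated by $\pi$.
The limits $\ell\to\infty$ and $D\to0$ therefore commute. We claim that, for
the marginals on any finite set,
\be \label{R5}
\lim_{D\to0}\,\lim_{M\to\infty}P=\lim_{\ell\to\infty}Q_{\ell,0}.
\ee
The limit state thus exists and does not depend on the dissipation profile
$\delta_x$. This extends to non-solvable models the independence of $\gamma$
noted in Ref.~\cite{BD}.

It suffices to show that $\lim_MP=\lim_\ell Q_{\ell,D}$ at fixed $D>0$. Take a
stationary coupling $\eta\le\xi$ of $Q_{\ell,D}$ and $P$, and count the excess
quanta of $\xi$ in the ball. Internal jumps conserve their number, and
reservoirs can only reduce it. An edge leading to an outside site $y$ increases
it at a rate at most $2b\nu_e$, and only when $\xi_y\ge1$. Moreover,
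\[
ag_0D\sum_y\delta_y\,P(\xi_y\ge1)\le\Phi\le b\,\nu_\mathrm{ext}.
\]
For $M>2L$, some $\ell\in[L,2L]$ therefore has a mean creation rate at most
$c'/(DL)$. The same bound holds for the destruction rate.

Suppose that a given site $x$ carries an excess quantum, and that a fixed path
from $x$ to the root holds at most $k$ quanta. With a probability bounded below
independently of $\ell$ and $M$, both copies empty this path into the source
within unit time, and no other jump touches it. Indeed, each required jump has
a rate at least $ag_0\nu_e$. This event destroys an excess quantum. Large $k$
is uniformly improbable, by domination by $\pi$. Hence the probability that
$\xi_x\ne\eta_x$ tends to zero as $L\to\infty$, which proves Eq.~(\ref{R5}).

We now specialize to the tree. Let $C_j=m^j\nu_j$ be the total conductance
between levels $j$ and $j+1$, with $C_0=\nu_\mathrm{ext}$, and let
$G_j=k_j\Delta_j$. Let $J<M$ be the first level with
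$k_J\ge K=(\nu_0/D)^{1/(\gamma-\alpha)}$. Then
$C_J\asymp G_J\asymp K^{1+\alpha}$, and $C_j\le mG_j$ for $j\ge J$. Put
$\rho_j=\sum_{i=j}^J1/C_i$. Deleting all sink edges except those of level $J$
shows that $\C\ge c/\rho_0$. The trial potential equal to $\rho_j/\rho_0$ on
levels $j\le J$, and to zero beyond, gives
\[
\C\le\frac1{\rho_0}+\frac1{\rho_0^2}\sum_{j=1}^JG_j\rho_j^2 .
\]
For $\alpha\le-1$ one has $\rho_j\le(J-j+1)/C_J$ and $G_j\le2^{j-J}G_J$, so the
sum is at most $c'\rho_0$. For $\alpha>-1$, $\rho_0$ is bounded and
$\C\le\nu_\mathrm{ext}$. In all cases $\C\asymp1/\rho_0$, which gives
Eq.~(\ref{R4}).

On the tree, pure loss can also be treated for arbitrary rates. Let $\sigma'$
be the sum of $\sigma_e$ over non-sink edges, and $\phi_j$ the flux dissipated
on level $j$. Equation (\ref{stat}) with $F=\ln(P/\pi)$, followed by Jensen's
inequality on each level, gives
\be \label{EP0}
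\sigma'=\sum_{e=\{x,\snk\}}\nu_e\sum_nw_ep_x\ln\frac{p_\src}{p_x}
\le\sum_j\phi_j\ln\frac{bG_j}{\phi_j}.
\ee
Let $z_j$ be the average of $\sum_np_x$ over level $j$, so that
$\phi_j\ge aG_jz_j$. The current from level $j$ to level $j+1$ equals
$\sum_{i>j}\phi_i$. It is at most $bC_jz_j$, hence at most $(mb/a)\phi_j$ for
$j\ge J$. Summing over $j\ge J$, we find
$\sum_{i>J}(i-J)\phi_i\le(mb/a)\Phi$. We insert
\[
G_j\le G_J\,2^{-|j-J|}\,(2m^{1+\gamma})^{\max(j-J,0)}
\]
in Eq.~(\ref{EP0}) and use Jensen's inequality once more. This gives
$\sigma'+4\Phi\le\Lambda\Phi$, with $\Lambda=\ln(c\,G_J/\Phi)$.

The sink edges contribute at most $\Phi/a$ to the sum over $n$ of
Eq.~(\ref{frozen}), so $4az\,\C\le\sigma'+4\Phi$. They also satisfy
$I_e^2\le b\nu_eI_e$, so Eqs.~(\ref{flux}) and (\ref{CS}) give
$\Phi^2\le b\,\C(\sigma'+\Phi)$. Altogether,
\be \label{R6}
\frac{4az}{\Lambda}\,\C\le\Phi\le b\Lambda\,\C .
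\ee
For $\alpha<-1$ one has $\C\asymp G_J$, so $X=\Phi/G_J$ obeys
$X\ln(c/X)\ge c'$. Hence $X\asymp1$, and the first line of Eq.~(\ref{R4}) holds
for all rates. For $\alpha=-1$, Eq.~(\ref{R6}) gives the second line up to a
factor $\ln\ln(1/D)$. In both cases $\sigma'\to0$, and equilibrium follows from
Eq.~(\ref{DLR}).

For $\alpha>-1$, Eq.~(\ref{R6}) gives $\Phi\ge c/\ln(1/D)$. Power-law decay of
the flux therefore ends exactly at $\alpha=-1$, whatever the rates. In
addition, $\Phi\ge C_j(az_j-bz_{j+1})$ for $0\le j<J$, with $z_0=z$. Iterating,
and using $\Phi\ge aG_Jz_J$, we obtain
\[
az\le\Phi\,\Big[\sum_{j=0}^{J-1}\frac{(b/a)^j}{C_j}+\frac{(b/a)^J}{G_J}\Big].
\]
The flux thus remains finite for all rates if $m^{1+\alpha}>b/a$.

Finally, we show that for pure loss no bound $\Phi\ge c\,\C$ can hold for all
graphs and all rates. Fluxes are here long-time averages, for which
Eq.~(\ref{R1}) was shown to hold. The construction uses the sink to power a
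Maxwell demon. Take $W=1$, $a=1$, $b=2$, and a chain $\src,1,\ldots,L,\snk$ of
unit conductances, so that $\C\ge1/(L+1)$. All reservoir edges have $w_e=1$.
Suppose that an auxiliary subsystem, fed by source edges of total conductance
$\epsilon$, carries bits $\theta_i$. Suppose that each $\theta_i$ equals the
parity of the occupation of site $i$, except during a fraction $\epsilon$ of
the time.

On the edge $\{i,i+1\}$, set $w_e(n)=2$ if $n_i$ has parity $\theta_i$, and
$w_e(n)=1$ otherwise. Since $n$ excludes the jumping quantum, a correct bit
makes the forward rate $1$ and the backward rate $2$. The mean current is
nonnegative, so the probabilities $z_i$ of being occupied obey
$z_{i+1}\le z_i/2+\epsilon$. The total flux is then at most
$2^{1-L}+3\epsilon$, and $\Phi/\C$ is arbitrarily small.

To build $\theta_i$, take $N$ trees with $H$ levels, branching number $2m$ and
conductances $\nu/m$. Join each root to $\src$ with conductance
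$\epsilon/(NL)$, and each leaf to $\snk$ with conductance $3\nu$. Below each
node, label half of the branches $0$ and the other half $1$. Set $w_e=2$ if the
label equals the current parity of site $i$, and $w_e=1$ otherwise. In a
nonempty tree, jumps reduce the total distance of the quanta from $\snk$ at a
mean rate at least $\nu$. Busy periods therefore have exponential tails,
uniformly in large $N$ and $m$. Those involving two quanta or a backward step
occupy, for all trees together, a fraction $O(1/N+1/m)$ of the time.

Outside such periods, quanta arrive as a Poisson stream of rate $\epsilon z/L$
and descend independently at rate $3\nu$. Each step records the current parity
correctly with probability $2/3$. Let $\theta_i$ be the majority of the last
$R$ labels on the path of the deepest quantum, with $R$ odd, and take
$H=\lceil3\nu\tau\rceil$. The bit can fail in three ways. There may be no
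quantum below level $R$, with a probability tending to $e^{-\epsilon z\tau/L}$
as $\nu\to\infty$. The parity, which flips at a rate at most $8$, may have
changed since the first of these $R$ steps, with a probability vanishing in the
same limit. The majority may be wrong, with probability at most $e^{-R/18}$ by
Hoeffding's inequality. Choosing $\tau$ and $R$, then $\nu$, then $N$ and $m$
large enough brings the error below $\epsilon$, as required.

In summary, the fate of these weakly dissipative systems is decided by a
one-particle property, the transience of the transfer network. Interactions
change the stationary distribution, but they change neither the threshold nor
the scaling of the flux. This holds for all rates obeying Eq.~(\ref{hyp}) when
the sink has any nonzero temperature, and for monotone rates in the case of
pure loss.

One case remains open. For pure loss with local but non-monotone rates, we have
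not proved that transience implies a finite flux. On the tree, this gap is
confined to the window $-1<\alpha\le-1+\log_m(b/a)$, where we only know that
the flux cannot vanish faster than $1/\ln(1/D)$. Our demon acts at a distance,
and we do not know whether local interactions could imitate it. Unbounded
rates, which arise in shell models of turbulence, would be the next class to
examine.

\end{document}
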